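# Flat deformation of smooth four-dimensional metrics

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous démontrons, en dimension quatre et en toute signature, le théorème de déformation plate pour les métriques de classe $C^\infty$. Il était connu pour les métriques analytiques.

**Abstract.** Coll conjectured that every spacetime metric is locally a deformation of a flat metric by a 2-form. Llosa and Soler proved this for analytic metrics $g$: there are a function $\alpha$ and a 2-form $F$ such that $\alpha g-\epsilon F^2$ is flat. We prove it for all $C^\infty$ metrics in dimension four, in every signature. More generally, two smooth four-dimensional metrics of the same signature are locally related by a diffeomorphism which is conformal on each of two orthogonal plane fields. As an application, every smooth spacetime has locally the extended Kerr–Schild form.

## Abridged version

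Call two nondegenerate symmetric forms $g,g'$ on a real four-dimensional vector space *biconformal* if there is a $g$-orthogonal splitting $E_1\oplus E_2$ into planes such that
$$g'=\lambda_1\,g|_{E_1}\oplus\lambda_2\,g|_{E_2},\qquad \lambda_1\neq\lambda_2 .$$
For two given metrics $g,\hat g$, the requirement that $u^*\hat g$ be biconformal to $g$ is a system of four first order equations for the four components of a map $u$. Our main result is the following.

**Theorem 2. (Existence of biconformal maps)** *Let $(M,g)$ and $(\hat M,\hat g)$ be smooth pseudo-Riemannian four-manifolds. Let $u_1:T_{x_0}M\to T_{\hat x_0}\hat M$ be a linear isomorphism such that $u_1^*\hat g$ is biconformal to $g(x_0)$. Then there is a $C^\infty$ local diffeomorphism $u$, with $u(x_0)=\hat x_0$ and $du(x_0)=u_1$, such that $u^*\hat g$ is biconformal to $g$ at every point near $x_0$.*

The linearized system is diagonal to leading order. Each definite plane contributes two equations which, taken alone, are generically of Lewy type and are not locally solvable. We show that their coupling with the other plane restores solvability. This is expressed by an a priori estimate with loss of derivatives (Theorem 1), from which Theorem 2 follows by a Nash–Moser iteration. Taking $\hat g$ flat gives the smooth flat deformation theorem (Corollary 1).

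## 1. Introduction to flat deformations

Modulo diffeomorphisms, a metric in dimension $n$ depends on $n(n-1)/2$ functions, as does a 2-form. Coll [1] conjectured that every spacetime can be obtained from a flat one by a universal deformation law whose parameter is a 2-form.

• **Earlier work.** Coll, Llosa and Soler [2] studied dimension three. Llosa and Soler [10] then proved the *flat deformation theorem*: for an analytic metric $g$ in any dimension, there exist locally $\alpha$ and $F$, subject to one prescribed scalar constraint, such that
$$\alpha g-\epsilon F^2,\qquad F^2_{ab}=F_{ac}g^{cd}F_{db},\quad \epsilon=\pm1,$$
has constant curvature. Llosa and Carot [9] deduced the extended Kerr–Schild form of analytic spacetimes. Harte [5] used metrics of this form to reduce the nonlinearity of Einstein's equation.

The existence proof in [10] rests on the Cauchy–Kovalevskaya theorem. To our knowledge the $C^\infty$ statement has remained open. We prove it in dimension four, the dimension of Coll's conjecture. We make no claim in higher dimensions.

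The closest smooth result is that of DeTurck and Yang [3], who diagonalize three-dimensional metrics by means of a diagonal system of *real* vector fields. Their kind of argument covers the case of two indefinite planes, which occurs only in signature $(2,2)$. In the other cases we meet complex vector fields like that of Lewy [8]. That a lower order term can make such an equation solvable was observed by Stein [13] on the Heisenberg group. Here the useful term has order $-1$, the Levi form changes sign, and in Lorentzian signature the complex characteristics cross real ones.

• **The linearized equation.** Choose coordinates in which $x_0=\hat x_0=0$ and $u_1=\mathrm{id}$. The forms biconformal to $\hat g(\hat x)$ make up a six-dimensional manifold. Parametrize those near $g(0)$ smoothly as $S(\hat x,q)$, with $q\in\mathbb R^6$. We have to solve
$$\Phi(U):=S(u,q)(du,du)=g,\qquad U=(u,q).$$

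For every $U$, the metric $g_U=\Phi(U)$ comes with two plane fields $E_1,E_2$. Let $Z_1,Z_2$ span the two null lines of $E_1\otimes\mathbb C$, and let $Z_3,Z_4$ span those of $E_2\otimes\mathbb C$. We take the two fields of a plane real if the plane is indefinite, and conjugate if it is definite. They are chosen as smooth functions of the 1-jet of $U$.

We write $\overline{Z_j}=Z_{\bar j}$. The other index belonging to the plane of $j$ is $j'$, and $j\perp k$ means that $j,k$ belong to different planes. With $\nabla$ the connection of $g_U$, put
$$\nabla_{Z_j}Z_j=\sum_k c_{jk}Z_k .$$
Since $Z_j$ is null,
$$c_{jj'}=0,\qquad \overline{c_{jk}}=c_{\bar j\bar k}.\tag{1}$$

Varying $U$ by its derivative along a vector field $v$ changes $\Phi(U)$ by $\mathcal L_vg_U$. Varying $q$ rescales each plane and tilts the planes. Because $\lambda_1\ne\lambda_2$, this produces exactly the symmetric forms that vanish on the four pairs $(Z_j,Z_j)$. Hence, with $w_j=g_U(v,Z_j)$ and $f_j=\frac12h(Z_j,Z_j)$, the equation $\Phi'(U)\dot U=h$ reduces to
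$$Z_jw_j-\sum_kc_{jk}w_k=f_j,\qquad 1\le j\le4.\tag{2}$$
One recovers $\dot U$ linearly from $h$, $w$ and $dw$, with coefficients that are smooth functions of the 2-jet of $U$. We may solve (2) with complex $v$ and take the real part when $h$ is real.

Up to a constant factor, the transpose of (2) is
$$(\mathcal P\psi)_j=P_j\psi_j-\sum_{k\perp j}A_{jk}\psi_k,\tag{3}$$
where $P_j=-i(Z_j+\operatorname{div}Z_j+c_{jj})$ and $A_{jk}=a_{jk}:=ic_{kj}$. The principal symbol of $P_j$ is $\zeta_j=\xi(Z_j)$.

## 2. Formal solutions and an a priori estimate

Suppose that $E_1$ is definite. Let $\Gamma=\{\zeta_1=0\}$ be the set of nonzero real covectors annihilating $E_1$, and put
$$\ell=i\,\xi([Z_1,Z_2]),\qquad \beta=c_{23}c_{31}\zeta_4+c_{24}c_{41}\zeta_3 .$$
The Levi form $\ell$ is real. Consider the following conditions at $x=0$:

**(a)** $Z_1$, $Z_2$, $[Z_1,Z_2]$ and $[Z_1,[Z_1,Z_2]]$ form a basis;

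**(b)** $\beta$ has no zero on $\Gamma$;

**(c)** $\ell$ and $\zeta_3\zeta_4$ have no common zero on $\Gamma$.

They are unchanged when the $Z_j$ are rescaled. We call $U$ *admissible* if each definite plane satisfies these conditions, the roles of the two planes being exchanged for $E_2$.

**Proposition 1.** *There is a smooth admissible $U_*=(u_*,q_*)$, with $u_*(0)=0$ and $du_*(0)=\mathrm{id}$, such that $\Phi(U_*)-g$ vanishes to infinite order at $0$.*

*Proof.* For any $u=x+O(|x|^2)$, the endomorphism $g^{-1}u^*\hat g$ has two spectral plane fields near $0$. They are orthogonal for both metrics. Let $Z_j$ be a $g$-null frame adapted to them. The equations to be solved are $G_j:=u^*\hat g(Z_j,Z_j)=0$.

Put $\partial_j=Z_j(0)$ and let $z^j$ be the dual complex linear forms. Add to $u$ a real homogeneous polynomial map $v$ of degree $d+1\ge2$, and set $v_j=\hat g(0)(v,\partial_j)$. Modulo terms of degree $d+1$, the metric $u^*\hat g$ changes by $\partial_jv_k+\partial_kv_j$, and $G_j$ changes by $2\partial_jv_j$. Orthogonality for both metrics gives, for $j\le2<k$,
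$$g(\delta Z_j,Z_k)=-g(Z_j,\delta Z_k)=\frac{\partial_jv_k+\partial_kv_j}{\lambda_1-\lambda_2}.\tag{4}$$
Integrating in $z^j$, we solve $G_j=0$ degree by degree. At each degree we may still add to $v_j$ any polynomial independent of $z^j$, subject to $\overline{v_j}=v_{\bar j}$.

For $d=1$, add $\sum_{k\perp j}\big(\alpha_{jk}(z^k)^2+\gamma_{jk}z^{j'}z^k\big)$. By (4), up to the factor $\pm(\lambda_1-\lambda_2)^{-1}$:

- $g(\nabla_{Z_k}Z_k,Z_j)(0)$ changes by $2\alpha_{jk}$, for $k\perp j$;
- $g([Z_1,Z_2],Z_k)(0)$ changes by $\gamma_{2k}-\gamma_{1k}$, for $k=3,4$, and likewise for the other plane.

So these quantities can be given any values compatible with conjugation. For each definite plane, we give the bracket of its two fields nonzero components along both fields of the other plane. This yields (c).

If $E_1$ is definite and $E_2$ is not, take $c_{23}c_{31}=1$ and $c_{24}c_{41}=i$ at $0$. The opposite case is symmetric. If both are definite, take $c_{23}=c_{31}=1$ and $c_{24}=c_{41}=0$. In view of (1), this yields (b) for each definite plane.

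For $d=2$, add $\sum_{k\perp j}\delta_{jk}(z^{j'})^2z^k$. Then $g([Z_1,[Z_1,Z_2]],Z_k)(0)$ changes by $2\delta_{2k}/(\lambda_1-\lambda_2)$, and $\delta_{23},\delta_{24}$ are arbitrary complex numbers. The other plane is governed in the same way by $\delta_{41},\delta_{42}$. This yields (a).

Borel's lemma gives $u_*$. Projecting $(u_*)_*g$ smoothly onto the manifold of forms biconformal to $\hat g$ gives $q_*$. $\square$

• **The estimate.** We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R^4)$, $\|\cdot\|=\|\cdot\|_0$, and $B_\rho$ for the ball of radius $\rho$ about $0$. We use the standard symbol classes $S^m$ and operator classes $\Psi^m$ [6, §18.1]. For an integer $k_0$, let $|a|_m$ be the best constant in the $S^m$ estimates with at most $k_0$ derivatives in $x$ and in $\xi$. All coefficients are cut off outside a fixed neighbourhood of $0$.

In order to conjugate by Sobolev weights later, we allow in (3) the operators
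$$P_j=-iZ_j+\mathrm{Op}(r_j),\quad A_{jk}=a_{jk}+\mathrm{Op}(r_{jk}),\qquad |r_j|_0,\ |r_{jk}|_{-1}\le R.\tag{5}$$

**Theorem 1. (A priori estimate)** *There are $k_0$, $\rho>0$ and a $C^{k_0+2}$-neighbourhood $\mathcal U$ of $U_*$ with the following property. For each $R$ there is $C$ such that, for all smooth $U\in\mathcal U$ and all operators (5),*
$$\|\psi\|_{-1}\le C\big(\|\mathcal P\psi\|_1+\|\psi\|_{-2}\big),\qquad \psi\in C_c^\infty(B_\rho,\mathbb C^4).$$

The proof occupies the rest of this section. It uses composition, adjoints, Sobolev continuity, microlocal ellipticity and Gårding's inequality, including the consequence
$$\|\mathrm{Op}(a)\phi\|\le(\sup|a|+\delta)\|\phi\|+C_\delta\|\phi\|_{-1},\qquad a\in S^0.\tag{6}$$
Each rule is applied a fixed number of times and involves finitely many seminorms. This determines $k_0$, independently of $R$, and makes all bounds uniform. Homogeneous symbols are cut off near $\xi=0$. Symbols constructed over $B_{2\rho}$ are multiplied by a cutoff equal to $1$ near $\overline B_\rho$, which causes only smoothing errors.

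Let $t$ be the real linear function with $Z_jt(0)=1$ for the real fields of $U_*$ and $Z_jt(0)=0$ for the others. By shrinking $\rho$ and $\mathcal U$ we arrange on $B_{2\rho}$ that
$$Z_jt\ge\tfrac12\ \ (Z_j\text{ real}),\qquad |Z_jt|\le\varepsilon_1\ \ (Z_j\text{ not real}).$$
The number $\varepsilon_1$ will be fixed at the end, independently of $R$.

We conjugate the system by $e^{\tau t}$, with $t$ cut off far away. The number $\tau=\tau(R)$ will also be fixed at the end. This adds $-i\tau Z_jt$ to $P_j$, and otherwise changes $P_j$ and $A_{jk}$ by operators in $\Psi^{-1}$. We keep the same names for the conjugated operators.

Suppose that the estimate fails. Then there is a sequence of such systems, and of functions $\psi$, with
$$\sum_{Z_j\text{ real}}\|\psi_j\|^2+\sum_{Z_j\text{ not real}}\|\psi_j\|_{-1}^2=1,\qquad \|\mathcal P\psi\|_1+\|\psi\|_{-2}\to0.\tag{7}$$
The words "bounded", $O(1)$ and $o(1)$ refer to this sequence. By interpolation, a component which is bounded in $H^s$, globally or microlocally, tends to $0$ there in every lower Sobolev norm.

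• **A multiplier.** Let $E_1$ be definite. Put $\zeta=\zeta_1$ and $D=-iZ_1$, so that $P_1\equiv D$ and $P_2\equiv D^*$ modulo $\Psi^0$. Modulo $\Psi^{-1}$ we have $P_1-P_2^*=\mathrm{Op}(\kappa)$, where
$$|\kappa|\le\kappa_\infty:=C_R+2\tau\varepsilon_1\quad\text{over }B_{2\rho},$$
and $C_R$ is independent of $\tau$. Define
$$Hm=i\{\zeta,m\},\qquad \mathcal Tm=Hm+\kappa m .$$
For $M=\mathrm{Op}(m)$ we have the identity
$$(MP_1\psi_1,\psi_2)-(M\psi_1,P_2\psi_2)=\big((MP_1-P_2^*M)\psi_1,\psi_2\big),\tag{8}$$
and $MP_1-P_2^*M$ has principal symbol $\mathcal Tm$. Moreover $H\bar\zeta=\ell$, and
$$\|D\phi\|^2-\|D^*\phi\|^2=\operatorname{Re}(\mathrm{Op}(\ell)\phi,\phi)+O(\|\phi\|^2).\tag{9}$$

Eliminating $\psi_3,\psi_4$ formally from (3) produces the symbols
$$\beta_{jl}=\sum_{k=3,4}\frac{a_{jk}a_{kl}}{\zeta_k},\qquad j,l\in\{1,2\}.$$
By (1), $\overline{\beta_{21}}=\beta_{12}$ and $\overline{\beta_{22}}=\beta_{11}$. By (b), the symbol
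$$\omega=\frac1{|\xi|\,\beta_{12}}=-\frac{\zeta_3\zeta_4}{|\xi|\,\beta}$$
is smooth and of order $0$ on a conic neighbourhood $\mathcal V$ of $\Gamma$.

Put $y=\ell/|\xi|$. By (a), the set $\Gamma\cap\{y=0\}$ consists of two rays over the origin, and $Hy\neq0$ on them. By (c), $\omega\ne0$ on them. For each ray choose a real linear function $\sigma(x)$ with $Z_1\sigma=Hy$ on that ray; this is possible because $\operatorname{Re}Z_1$ and $\operatorname{Im}Z_1$ are independent. These choices are made for $U_*$. After shrinking $\mathcal V$, $\rho$ and $\mathcal U$, the part of $\mathcal V$ where $|y|$ is small has two pieces. On each piece $|\omega|$ and $|Hy|$ are bounded below, and $\operatorname{Re}(Z_1\sigma/Hy)\ge\frac12$.

The transport equation $\mathcal Tm=0$ need not have useful exact solutions. However, $\bar\zeta$, $H\bar\zeta$ and $H^2\bar\zeta$ have no common zero, so it can be solved algebraically modulo powers of $\bar\zeta$. This is an instance of Gromov's algebraic solvability [4, §2.3.8]. It is dual to the test that differentiates a linear relation along a connection, used for webs in [12].

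**Lemma 1.** *On $\mathcal V$, with uniform symbol bounds:*

*(i) there are $b,e\in S^0$ and $m_1\in S^{-1}$, with $e$ real and bounded below by a positive constant, such that*
$$\operatorname{Re}b=e\,y,\qquad \mathcal T(b\,\omega+\bar\zeta m_1)\in\bar\zeta^{\,3}S^{-3};$$

*(ii) $S^{-1}=\mathcal TS^{-1}+\bar\zeta S^{-2}$.*

*Proof.* Where $|y|$ is small, write $\mathcal T(b\omega)=\omega(H+\kappa')b$ with $\kappa'=\kappa+H\omega/\omega$. Start from $b^{(0)}=ie^{T\sigma}$, where $T$ is a large constant. If $(H+\kappa')b^{(n)}=y^nr_n$, set
$$b^{(n+1)}=b^{(n)}-\frac{y^{n+1}r_n}{(n+1)Hy}.$$
Then $(H+\kappa')b^{(n+1)}$ is divisible by $y^{n+1}$. Since $H\sigma=iZ_1\sigma$,
$$b^{(5)}=ie^{T\sigma}+y\,e^{T\sigma}\,\frac{TZ_1\sigma-i\kappa'}{Hy}+O(y^2).$$
Choose $T$ large and then $\varepsilon$ small. Then $y^{-1}\operatorname{Re}b^{(5)}$ is bounded below by a positive constant for $|y|\le\varepsilon$.

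Let $0\le\chi(y)\le1$ equal $1$ near $0$ and vanish for $|y|\ge\varepsilon$. The symbol $b=\chi b^{(5)}+(1-\chi)y$ has the required real part, and $\mathcal T(b\omega)\in\ell^5S^{-5}$.

Next we use
$$\mathcal T(\bar\zeta^{\,n+1}\phi)=(n+1)\bar\zeta^{\,n}\ell\,\phi+\bar\zeta^{\,n+1}\mathcal T\phi.\tag{10}$$
Applying $\mathcal T$ lowers divisibility by $\ell$ by at most one. So, modulo $\mathcal T(\bar\zeta S^{-1})$, a symbol of order $0$ divisible by $\ell^5$ can be replaced successively by a multiple of $\bar\zeta\ell^3$, of $\bar\zeta^{\,2}\ell$, and of $\bar\zeta^{\,3}$. This proves (i).

For (ii), let $r\in S^{-1}$. Then $r-\mathcal T(\chi\,yr/Hy)\in\ell S^{-2}$, and we apply (10) with $n=0$. $\square$

• **The definite planes.**

**Lemma 2.** *If $E_1$ is definite, then $D\psi_j$ and $D^*\psi_j$ are bounded in $H^{-1}$ for $j=1,2$, and $\psi_1,\psi_2\to0$ in $H^{-1}$.*

*Proof.* The equations show that $D\psi_1$ and $D^*\psi_2$ are bounded in $H^{-1}$. They also show that $\psi_1,\psi_2$ are bounded in $L^2$ away from $\Gamma$. In $\mathcal V$, the components $\psi_3,\psi_4$ are bounded in $L^2$. This follows from (7) if $E_2$ is indefinite, and from the ellipticity of $P_3,P_4$ near $\Gamma$ if it is definite. Hence $P_1\psi_1$ and $P_2\psi_2$ are bounded in $L^2$ in $\mathcal V$. We must bound
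$$X=\|D^*\psi_1\|_{-1}+\|D\psi_2\|_{-1}.$$

Let $\theta\in S^0$ be a real cutoff supported in $\mathcal V$ and equal to $1$ near $\Gamma$. Put $m=\theta^2(b\omega+\bar\zeta m_1)$. Then $\mathcal Tm=\bar\zeta^{\,3}\gamma$ with $\gamma\in S^{-3}$, so
$$\mathrm{Op}(m)P_1-P_2^*\mathrm{Op}(m)-D^*\mathrm{Op}(\bar\zeta\gamma)D^*\in\Psi^{-1}.$$
By Lemma 1(ii), there is $m'\in S^{-1}$ supported in $\mathcal V$ such that $M=\mathrm{Op}(m+m')$ satisfies
$$MP_1-P_2^*M\in D^*\mathrm{Op}(\bar\zeta\gamma)D^*+\Psi^{-2}D^*+\Psi^{-2}.$$
We insert this $M$ in (8).

*The right side.* Split $\bar\zeta\gamma$ into a part supported very near $\Gamma$ and a remainder. For the first part $|\xi|^2|\bar\zeta\gamma|$ is small, and (6) applies. On the support of the remainder, $\psi_1$ is bounded in $L^2$. Thus
$$\|\mathrm{Op}(\bar\zeta\gamma)D^*\psi_1\|_1\le\delta X+C_\delta$$
for every $\delta>0$. The right side of (8) is therefore at most $\delta X^2+C_\delta(1+X)$ in modulus.

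*The left side.* The symbol $m'$ contributes $O(1)$. The symbol $\theta^2\bar\zeta m_1$ contributes $O(1+X)$, because its factor $\bar\zeta$ can be placed on $\psi_1$ as $D^*$, or on $\psi_2$ as $D$.

There remains $m_0=\theta^2b\omega$, which is divisible by $\zeta_3\zeta_4$. For $k=3,4$,
$$\mathrm{Op}(m_0)A_{1k}\equiv\mathrm{Op}(m_0a_{1k}/\zeta_k)P_k$$
modulo an operator of order $-1$ microsupported in $\mathcal V$. Using the equations for $\psi_3,\psi_4$, and arguing in the same way for the adjoint, we obtain
$$\mathrm{Op}(m_0)P_1\psi_1\equiv\sum_{l=1,2}\mathrm{Op}(m_0\beta_{1l})\psi_l,\qquad \mathrm{Op}(m_0)^*P_2\psi_2\equiv\sum_{l=1,2}\mathrm{Op}(\bar m_0\beta_{2l})\psi_l,$$
modulo terms bounded in $H^1$. The mixed terms in (8) cancel up to $O(1)$, since $\overline{\beta_{22}}=\beta_{11}$. Since $m_0\beta_{12}=m_0\overline{\beta_{21}}=\theta^2b/|\xi|$, the left side of (8) equals
$$(Q\psi_2,\psi_2)-(Q\psi_1,\psi_1)+O(1+X),\qquad Q=\mathrm{Op}(\theta^2b/|\xi|).$$

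Put $\phi_j=\mathrm{Op}(\theta\sqrt e/|\xi|)\psi_j$. The functions $\phi_1$, $\phi_2$, $D\phi_1$ and $D^*\phi_2$ are bounded in $L^2$. As $\operatorname{Re}b=e\ell/|\xi|$, formula (9) gives
$$\operatorname{Re}\big[(Q\psi_2,\psi_2)-(Q\psi_1,\psi_1)\big]=\|D\phi_2\|^2+\|D^*\phi_1\|^2+O(1)\ge cX^2-C,$$
with $c>0$. Taking $\delta<c$, we conclude that $X$ is bounded.

*Convergence.* We apply Kohn's commutator argument [7] to $\phi=\mathrm{Op}(\langle\xi\rangle^{-1})\psi_j$, for $j=1,2$. Here $\phi$, $D\phi$ and $D^*\phi$ are bounded in $L^2$. Put $W=[D^*,D]$ and $W'=[D,W]$.

We have $\|W\phi\|_{-1/2}^2=([D^*,D]\phi,G\phi)$ with $G\in\Psi^0$. Expanding the commutator and integrating by parts shows that this is bounded. Similarly $\|W'\phi\|_{-3/4}^2=([D,W]\phi,G'\phi)$, with $G'\in\Psi^{-1/2}$, is bounded. By (a), the operators $D,D^*,W,W'$ form an elliptic system. So $\psi_j$ is bounded in $H^{-3/4}$ and tends to $0$ in $H^{-1}$. $\square$

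• **The crossing of real and complex characteristics.**

**Lemma 3.** *Let $E_1$ be definite and $E_2$ indefinite. There is $C_0$, independent of $R$, $\tau$ and of any further shrinking of $\rho$ and $\mathcal U$, such that*
$$\limsup|\operatorname{Im}(P_j\psi_j,\psi_j)|\le C_0(1+\kappa_\infty),\qquad j=3,4 .$$

*Proof.* By symmetry take $j=3$. Below, $C_0$ denotes constants with the stated independence. They come from bounds on principal symbols, through Gårding's inequality and (6).

By Lemma 2, $P_3\psi_3\to0$ in $H^{-1}$. Hence
$$\mathrm{Op}(\gamma)\psi_3\to0\ \text{ in }L^2\qquad\text{whenever }\gamma\in\zeta_3S^{-1}.\tag{11}$$
Over the origin, $\Gamma\cap\{\zeta_3=0\}$ consists of two opposite rays. By (c), they have conic neighbourhoods $\mathcal V_\pm\subset\mathcal V$ on which $\pm\ell\ge c|\xi|$ and $\zeta_4$ is elliptic. By (b) and (1), $a_{13}$ and $a_{23}$ do not vanish.

We work microlocally in $\mathcal V_+$, where (9) shows that $D$ gains half a derivative. Since $P_1\psi_1$ is bounded in $L^2$, three applications of this gain show that $\psi_1$ is bounded in $H^{1/2}$. By Lemma 2, $\psi_2$ is bounded in $H^{-1/2}$. The ellipticity of $P_4$ then gives
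$$\psi_4=\mathrm{Op}(a_{42}/\zeta_4)\psi_2+o(1)\quad\text{in }H^{1/2}.$$
In particular $\psi_1,\psi_4\to0$ in $L^2$ in $\mathcal V_+$.

Let $\gamma\in S^0$ be supported in $\mathcal V_+$. Formula (9) and the first equation give
$$\|\mathrm{Op}(\gamma)\psi_1\|_{1/2}\le C_0\|\mathrm{Op}(\gamma)\psi_3\|+o(1).\tag{12}$$
Take $M=\mathrm{Op}(\gamma)$ in (8). The term $(M\psi_1,P_2\psi_2)$ tends to $0$, and we obtain
$$(\mathrm{Op}(\gamma a_{13})\psi_3,\psi_2)+(\mathrm{Op}(\gamma a_{14}a_{42}/\zeta_4)\psi_2,\psi_2)=(\mathrm{Op}(\mathcal T\gamma)\psi_1,\psi_2)+o(1).\tag{13}$$

First choose $\gamma=\theta^2\omega$, where $0\le\theta\le1$ is a cutoff supported in $\mathcal V_+$. This $\gamma$ is divisible by $\zeta_3$. The third equation therefore replaces $\mathrm{Op}(\gamma a_{13})\psi_3$ by $\mathrm{Op}(\gamma a_{13}a_{32}/\zeta_3)\psi_2$, up to $o(1)$ in $H^{1/2}$. Since $\gamma\beta_{12}=\theta^2/|\xi|$, the left side of (13) is $\|\mathrm{Op}(\theta)\psi_2\|_{-1/2}^2+o(1)$.

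On the right side, $\mathcal T\gamma=\theta^2H\omega+\omega\,\mathcal T(\theta^2)$. The second summand, which contains $\kappa$, contributes $o(1)$ by (11) and (12). The first contributes at most $C_0\|\mathrm{Op}(\theta)\psi_2\|_{-1/2}+o(1)$, by (12) and (7). Thus
$$\limsup\|\mathrm{Op}(\theta)\psi_2\|_{-1/2}\le C_0.$$

Now take $\theta=1$ on a smaller cone and use (13) again. For any homogeneous symbol $\gamma'$ of order $0$ supported in that cone, with $C^1$ norm at most $C_0$, we get
$$\limsup|(\mathrm{Op}(\gamma')\psi_3,\psi_2)|\le C_0(1+\kappa_\infty).\tag{14}$$
The same statements hold in $\mathcal V_-$ with the indices $1,2$ exchanged.

Finally, let $\Theta$ be a fixed conic cutoff operator whose symbol equals $1$ near $\{\zeta_3=0\}$. Choose it so that its support meets $\Gamma$ only inside the two smaller cones. By (11), $\Theta\psi_3-\psi_3$ and $[P_3,\Theta]\psi_3$ tend to $0$ in $L^2$. Since $P_3-P_3^*$ is bounded on $L^2$,
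$$\operatorname{Im}(P_3\psi_3,\psi_3)=\operatorname{Im}\sum_{l=1,2}(\Theta\,a_{3l}\psi_l,\Theta\psi_3)+o(1).$$
Split the right side by a fixed conic partition of unity. Away from $\Gamma$, the components $\psi_1,\psi_2$ are bounded in $H^1$ and contribute $o(1)$. In $\mathcal V_+$, the term $l=1$ is $o(1)$ and the term $l=2$ is bounded by (14). The cone $\mathcal V_-$ is symmetric. $\square$

*End of the proof of Theorem 1.* If both planes are definite, Lemma 2 applied to each of them contradicts (7).

For a real field $Z_j$, integration by parts gives, after enlarging $C_R$,
$$-\operatorname{Im}(P_j\psi_j,\psi_j)\ge(\tau/2-C_R)\|\psi_j\|^2+o(1).\tag{15}$$
If both planes are indefinite, the equations bound the left sides of (15) by a constant independent of $\tau$, plus $o(1)$. For large $\tau$ this contradicts (7).

In the remaining case we may assume that $E_1$ is definite and $E_2$ is indefinite. Lemma 2 gives $\|\psi_3\|^2+\|\psi_4\|^2\to1$. By (15) and Lemma 3,
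$$\tau/2-C_R\le2C_0(1+C_R+2\tau\varepsilon_1).$$
We fix $\varepsilon_1=1/(16C_0)$, which determines $\rho$ and $\mathcal U$. We then fix $\tau(R)$ so large that this inequality fails. $\square$

## 3. Existence of biconformal maps: the smooth case

For $\mu\ge1$ and an integer $s\ge0$, let $J$ be the Fourier multiplier $\langle\xi/\mu\rangle^{-s}$. We say that a function on $\mathbb R^4$ has *bandwidth* $\mu$ if its Fourier transform is supported in $\{|\xi|\le\mu\}$. In the next statement, the ball does not depend on $s$.

**Proposition 2.** *There are $r,\varepsilon_0>0$ and an integer $k_1$ with the following property. For every $s$ there are $C_s,\mu_s$ such that, if $U=U_*+V$, $\|V\|_{C^{k_1}}\le\varepsilon_0$ and $V$ has bandwidth $\mu\ge\mu_s$, then for every $f\in C_c^\infty$ the system (2) has a solution $w$ in $B_r$ with*
$$\|J^{-1}w\|_{-2}\le C_s\|J^{-1}f\|.$$

*Proof.* Put $m=2k_0+6$ and $k_1=m+6$, and take $\varepsilon_0$ so small that $U\in\mathcal U$. The coefficients $a$ of the differential operator (3) are smooth functions of the 2-jet of $U$, cut off to a fixed compact set. They are bounded in $C^{m+4}$. By Bernstein's inequality, $\|a\|_{C^{m+s}}\le C_s\mu^s$.

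Let $\Lambda$ be the multiplier $\langle\xi\rangle\langle\xi/\mu\rangle^{-s}$. The operator $\Lambda a\Lambda^{-1}-a$ has the symbol
$$(2\pi)^{-4}\int e^{ix\cdot\eta}\,\hat a(\eta)\Big(\frac{\Lambda(\xi+\eta)}{\Lambda(\xi)}-1\Big)d\eta .$$
By Taylor's formula and Peetre's inequality, a $\xi$-derivative of order $n$ of the bracket is at most
$$C_s\langle\xi\rangle^{-1-n}\langle\eta\rangle^{n+3}\langle\eta/\mu\rangle^s.$$
So $\Lambda\mathcal P\Lambda^{-1}$ has the form (5), with $R$ controlled by $s$ and by $\|a\|_{C^m}+\mu^{-s}\|a\|_{C^{m+s}}$.

Let $\psi\in C_c^\infty(B_{\rho/2})$, and let $\chi\in C_c^\infty(B_\rho)$ equal $1$ near $\overline B_{\rho/2}$. The multipliers $\Lambda$ and $J^{-1}$ are bounded in $S^1$ and $S^s$ uniformly in $\mu$. Pseudolocality therefore gives $\|(1-\chi)\Lambda\psi\|_2\le C_s\|J\psi\|_{-1}$. Theorem 1, applied to $\chi\Lambda\psi$, yields
$$\|J\psi\|\le C_s\big(\|J\mathcal P\psi\|_2+\|J\psi\|_{-1}\big).\tag{16}$$

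We now choose $r$. For $s=3$, the proof of (16) uses only the bound on $\|a\|_{C^{m+3}}$. So it holds for every $\mu\ge1$, regardless of bandwidth. By continuity it extends to $\psi\in L^2$ with compact support in $B_{\rho/2}$, and to every $C^{m+3}$-limit $\mathcal P_\infty$ of our operators. If $\mathcal P_\infty\psi=0$, letting $\mu\to\infty$ gives $\|\psi\|\le C_3\|\psi\|_{-1}$. But $\|\psi\|_{-1}\le Cr\|\psi\|$ when $\psi$ is supported in $\overline B_r$. We fix $r<\rho/2$ so small that these inequalities force $\psi=0$.

We claim that for each $s$ and all large $\mu$,
$$\|J\psi\|\le C_s\|J\mathcal P\psi\|_2,\qquad\psi\in C_c^\infty(B_r).\tag{17}$$
Otherwise there is a sequence with $\mu\to\infty$, $\|J\psi\|=1$ and $\|J\mathcal P\psi\|_2\to0$. Passing to a subsequence, $\mathcal P\to\mathcal P_\infty$ in $C^{m+3}$, and $J\psi\to\psi_\infty$ weakly in $L^2$.

The Fourier formula above, with $J$ in place of $\Lambda$, gives
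$$\|JaJ^{-1}-a\|_{L^2\to L^2}=O(1/\mu).$$
This holds for our coefficients and for every fixed cutoff $a$. Applied to cutoffs, it shows that $J\psi\to0$ in $L^2$ outside each neighbourhood of $\overline B_r$. So $\psi_\infty$ is supported in $\overline B_r$, and $J\psi\to\psi_\infty$ strongly in $H^{-1}$. Applied to the coefficients of $\mathcal P$, written in divergence form, it shows that $\mathcal P_\infty\psi_\infty=0$. Hence $\psi_\infty=0$, which contradicts (16).

The proposition follows from (17) by the Hahn–Banach theorem. $\square$

**Theorem 2. (Existence of biconformal maps)** *Let $g,\hat g$ be smooth metrics on four-manifolds, and let $u_1:T_{x_0}M\to T_{\hat x_0}\hat M$ be an isomorphism such that $u_1^*\hat g$ is biconformal to $g(x_0)$. Then $u_1$ is the differential at $x_0$ of a $C^\infty$ local diffeomorphism $u$ such that $u^*\hat g$ is biconformal to $g$ near $x_0$.*

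*Proof.* We use Newton's method with smoothing, as in Moser [11]. Let $\chi$ be a cutoff equal to $1$ near $0$, and put
$$g_\varrho=\Phi(U_*)+\chi(x/\varrho)\big(g-\Phi(U_*)\big).$$
Then $g_\varrho=g$ near $0$. By Proposition 1, $g_\varrho\to\Phi(U_*)$ in $C^\infty$ as $\varrho\to0$. We solve $\Phi(U)=g_\varrho$ on $B=\overline B_r$. All constants below are uniform in small $\varrho$. Functions on $B$ are extended to compactly supported functions by Stein's extension operator [14, Ch. VI] and a cutoff.

*One step.* Fix an integer $N\ge36$. Suppose that $U=U_*+V$ is as in Proposition 2 and that $h=g_\varrho-\Phi(U)$ satisfies
$$\|h\|_{C^0(B)}\le\mu^{-N}.$$
Take $s=2N+23$. We have $\|h\|_{C^l(B)}\le C_l\mu^l$ for every $l$. Interpolating with $l=Ns$ gives $\|h\|_{C^j(B)}\le C_N\mu^{j+1-N}$ for $j\le s$.

The right side of (2) therefore satisfies $\|J^{-1}f\|\le C_N\mu^{1-N}$. Proposition 2 gives $\|w\|_j\le C_N\mu^{j+3-N}$ for $0\le j\le s-2$. By Sobolev's inequality, we obtain a solution of $\Phi'(U)\dot U=h$ on $B$ with
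$$\|\dot U\|_{C^j(B)}\le C_N\mu^{j+7-N},\qquad 0\le j\le2N+17.$$

Put $\mu'=\mu^{3/2}$. Extend $\dot U$ and apply a smooth Fourier cutoff, equal to $1$ for $|\xi|\le\mu'/2$, to obtain $\dot V$ of bandwidth $\mu'$. The cases $j=2N+17$ and $j=1$ give
$$\|\dot V-\dot U\|_{C^1(B)}\le C_N\mu^{-2N},\qquad \|\dot V\|_{C^1}\le C_N\mu^{8-N}.$$
Since $\Phi$ is a smooth function of the 1-jet, Taylor's formula gives
$$\|g_\varrho-\Phi(U+\dot V)\|_{C^0(B)}\le C_N\mu^{16-2N}.$$
As $2N-16>\frac32(N+1)$, there is a threshold $\mu(N)$ such that for $\mu\ge\mu(N)$,
$$\|g_\varrho-\Phi(U+\dot V)\|_{C^0(B)}\le(\mu')^{-N-1},\qquad \|\dot V\|_{C^0}\le\mu^{8-N}.$$
Bernstein's inequality then gives
$$\|\dot V\|_{C^j}\le C_j\,\mu^{3j/2+8-N}\quad\text{for all }j,\tag{18}$$
with $C_j$ independent of $N$.

*Iteration.* Take $N_0=\max(36,2k_1+9)$ and a large $\mu_0\ge\mu(N_0)$. Take $\varrho$ so small that $\|g_\varrho-\Phi(U_*)\|_{C^0(B)}\le\mu_0^{-N_0}$. Start from $V=0$ and put $\mu_{n+1}=\mu_n^{3/2}$. Set $N_{n+1}=N_n+1$ if $\mu_{n+1}\ge\mu(N_n+1)$, and $N_{n+1}=N_n$ otherwise. Then $N_n\to\infty$.

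By (18), the sum of the $C^{k_1}$ norms of the corrections is less than $\varepsilon_0$ if $\mu_0$ is large. So the step can be repeated indefinitely. Again by (18), the corrections are summable in every $C^j$. The limit $U=(u,q)$ is smooth and satisfies $\Phi(U)=g_\varrho$ on $B$.

*The 1-jet.* It remains to keep the value and differential of $u$ at $0$ unchanged. The only properties of the target used above are uniform $C^\infty$ bounds and closeness to $\Phi(U_*)$. We show that each linear step can be made to preserve the 1-jet.

Let $\mathcal J$ be the finite-dimensional space of triples $(\dot u(0),d\dot u(0),\dot q(0))$ annihilated by $\Phi'(U_*)$ at $0$. By the recursion of Proposition 1, now applied to the linear equation, each element of a basis of $\mathcal J$ extends to a smooth $Y_\nu$ such that $\Phi'(U_*)Y_\nu$ vanishes to infinite order at $0$. Put
$$h_\nu=\big(1-\chi(x/\varrho')\big)\,\Phi'(U_*)Y_\nu .$$
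These tensors vanish near $0$. We allow the target to change by linear combinations of them.

Consider $\Phi'(U)Y_\nu-h_\nu$. It is arbitrarily small in any fixed $C^k$ norm if $\varrho'$ is small and $V$ is small in $C^{k+1}$. We need to solve for it with a small 1-jet at $0$.

For this, repeat the proof of Proposition 2 with $\Lambda$ replaced by $\langle\xi\rangle^{-6}\langle\xi/\mu\rangle^{-s}$, increasing $k_1$ by a fixed amount. Estimate (16) becomes
$$\|J\psi\|_{-7}\le C_s\big(\|J\mathcal P\psi\|_{-5}+\|J\psi\|_{-8}\big).$$
The same estimate holds at the intermediate integer orders. With $s=3$ and $\mu\to\infty$, these estimates show successively that a solution $\psi\in H^{-7}$ of $\mathcal P_\infty\psi=0$, supported in $\overline B_r$, lies in $H^{-6},\dots,H^0$. (Take $s=4$ to justify the passage from one order to the next by density.) So it vanishes. The compactness argument for (17) and duality therefore give solutions of (2) with
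$$\|J^{-1}w\|_{5}\le C_s\|J^{-1}f\|_{7}.\tag{19}$$

For $s=0$ the argument gives a fixed constant $C_*$ in (19), valid for all our operators and their limits. In particular it controls $\|w\|_{C^2}$, hence the 1-jet of the corresponding $\dot U$. For larger $s$ we need only the following consequence, which we again obtain by compactness.

Let $\mathcal J_1$ be the space of all triples $(\dot u(0),d\dot u(0),\dot q(0))$. Fix a linear projection $\pi:\mathcal J_1\to\mathcal J$, and write $\pi\dot U$ for the projection of the triple of $\dot U$. With $\varrho'$ and $\varepsilon_0$ fixed small, (19) for $s=0$ corrects each $Y_\nu$ to a $C^1$ solution of $\Phi'(U)Y=h_\nu$ on $B$. The vectors $\pi Y$ still form a basis of $\mathcal J$. Hence the augmented problem
$$\Phi'(U)\dot U-\sum_\nu t_\nu h_\nu=h,\qquad \pi\dot U=p\tag{20}$$
is solvable for every smooth $h$ and every $p\in\mathcal J$, with $w\in H^5$. This also holds for the limit operators.

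In terms of $(w,t)$, problem (20) is (2) with finitely many unknowns and equations added. The added equations are continuous functionals of $w\in H^5$. The transpose therefore differs from $\mathcal P$ by terms of finite rank, and satisfies the last displayed a priori estimate with a compact remainder. If that remainder could not be removed for a given $s$ as $\mu\to\infty$, the proof of (17) would produce a nonzero element in the kernel of the transpose of a limit problem (20). This contradicts the solvability just shown.

Thus (20) is solvable with the bounds (19) for $(w,t)$, the norms of $h$ and $p$ appearing on the right. We use (20) with $p=0$ in each Newton step, and add $\sum t_\nu h_\nu$ to the target. Compared with Proposition 2, this costs at most a further fixed power of $\mu$. That is absorbed by increasing $N_0$ and $s$ by fixed amounts. The coefficients $t_\nu$ are summable, so the targets remain bounded in $C^\infty$ and agree with $g$ on a fixed neighbourhood of $0$.

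Smoothing changes $\pi\dot U$ by $O(\mu^{-2N})$. We remove this change by adding a combination, of the same size, of finitely many fixed functions of bandwidth $1$. The limit $U$ then satisfies $\Phi(U)=g$ near $0$ and $\pi(U-U_*)=0$.

Finally, the equation $\Phi(U)(0)=g(0)$ defines a submanifold of $\mathcal J_1$ with tangent space $\mathcal J$ at the triple of $U_*$. The projection $\pi$ is locally injective on it. Hence $u(0)=0$ and $du(0)=\mathrm{id}$. $\square$

• **Applications.** Let $E_1\oplus E_2$ be an orthogonal splitting, with area forms $\Omega_1,\Omega_2$. Put $\delta_a=1$ if $E_a$ is definite and $\delta_a=-1$ otherwise. For $F=f_1\Omega_1+f_2\Omega_2$,
$$\alpha g-\epsilon F^2=\bigoplus_{a=1,2}(\alpha+\epsilon\delta_af_a^2)\,g|_{E_a}.\tag{21}$$
Call $(\alpha,F)$ *regular* if $F$ has this form with $f_1f_2\ne0$, and the two coefficients in (21) are distinct and nonzero. Regular pairs exist in every signature. Near a regular pair, the pairs giving the same tensor (21) form a curve parametrized by $\alpha$. A smooth scalar constraint $\Psi(x,\alpha,F)=0$ is *transverse* at the pair if it holds there and $d\Psi\neq0$ along this curve.

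**Corollary 1. (Smooth flat deformation theorem)** *Let $g$ be a $C^\infty$ metric of any signature on a four-manifold. Let $\epsilon=\pm1$ and $K\in\mathbb R$, and let $(\alpha_0,F_0)$ be a regular pair at $x_0$. Then near $x_0$ there are smooth $\alpha,F$, with these values at $x_0$, such that $\alpha g-\epsilon F^2$ has constant curvature $K$. They can be chosen to satisfy any prescribed constraint which is transverse at $(x_0,\alpha_0,F_0)$.*

*Proof.* Choose $\hat g$ of constant curvature $K$ with $\hat g(x_0)=\alpha_0g-\epsilon F_0^2$, and apply Theorem 2 with $u_1=\mathrm{id}$. The metric $u^*\hat g$ has constant curvature $K$. It equals $\lambda_1g|_{E_1}\oplus\lambda_2g|_{E_2}$, where the $\lambda_a$ and $E_a$ are smooth because $\lambda_1\ne\lambda_2$.

For $\alpha$ near $\alpha_0$, define $f_a$ by $f_a^2=\epsilon\delta_a(\lambda_a-\alpha)$, with the sign given by $F_0$. By (21), $\alpha g-\epsilon F^2=u^*\hat g$. The implicit function theorem then determines $\alpha(x)$ from the constraint. $\square$

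**Corollary 2. (Extended Kerr–Schild form)** *Near each point of a smooth four-dimensional Lorentzian manifold there are smooth functions $a>0$, $b$, and smooth null 1-forms $k,l$ with $g^{-1}(k,l)=-1$, such that*
$$a\,g-b\,(k\otimes l+l\otimes k)$$
*is a flat Lorentzian metric.*

*Proof.* Apply Theorem 2 with $\hat g$ flat, $E_1$ spacelike, and $\lambda_1,\lambda_2>0$ at the given point. The Lorentzian plane field $E_2$ has a smooth null coframe with $g|_{E_2}=-(k\otimes l+l\otimes k)$. Take $a=\lambda_1$ and $b=\lambda_2-\lambda_1$. $\square$
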